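\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage, amsmath, amsthm, amssymb, enumitem, bm}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rfd}{Rfd}
\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathcal{C}}
\newcommand{\p}{\mathfrak{p}}
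\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fg}{\mathrm{fg}}
\newcommand{\rlim}{\varinjlim}
\newcommand{\fmod}[1]{\mathrm{mod}(#1)}
\newcommand{\Df}[1]{\mathsf{D}^{\mathrm{f}}(#1)}
\newcommand{\cm}[1]{\mathsf{CM}(#1)}
\newcommand{\lcm}[1]{\rlim\cm{#1}}

\begin{document}

\title{Cotilting classes and direct limits of finitely generated modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an arbitrary commutative noetherian ring, we compute the direct limit closure of the finitely generated modules in any cotilting class, and determine exactly when it is the whole class. The method applies to more general classes defined by depth. It shows that, for every $n$, each module of restricted flat dimension at most $n$ is a direct limit of finitely generated such modules, which answers two questions of Dey, Hrbek and Le Gros. We also show that a three-dimensional complete normal local domain containing $\mathbb{Q}$ is Cohen-Macaulay if and only if its balanced big Cohen-Macaulay modules are direct limits of small ones, and that this fails in every positive characteristic.
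\end{abstract}

\maketitle

\section{Introduction}

The theorem of Govorov and Lazard expresses every flat module as a direct limit of finitely generated free modules. Holm \cite{holm} found a counterpart over a Cohen-Macaulay local ring $R$ with a canonical module: every balanced big Cohen-Macaulay module lies in $\lcm{R}$, the direct limit closure of the maximal Cohen-Macaulay modules. Under the same hypotheses, Bird \cite{bird} proved that $\lcm{R}$ is a $d$-cotilting class, where $d=\dim R$, located it in the classification of \cite{apst}, and showed that its cotilting modules are balanced big Cohen-Macaulay. He also showed that the modules of depth at least $d$ form a cotilting class. This has the same finitely generated members, but is strictly larger when $d>1$.

Say that a class has the \emph{Govorov-Lazard property} if it is the direct limit closure of its finitely generated members. By the above, some cotilting classes have this property and others do not. The strongest extension of Holm's theorem that we know is due to Dey, Hrbek and Le Gros \cite{dhl}. They study the class $\mc{RF}_{n}$ of modules of restricted flat dimension at most $n$, and establish the property in three cases: when $n=0$ and $\dim R<\infty$, which removes the canonical module from Holm's theorem; when $R$ is Cohen-Macaulay with a pointwise dualising module; and when $R$ is almost Cohen-Macaulay of finite dimension. They ask whether it holds for $\mc{RF}_{0}$ in infinite dimension, and for every $\mc{RF}_{n}$ over every commutative noetherian ring.

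In this paper the problem is solved for all cotilting classes and all the classes $\mc{RF}_{n}$ at once. Each of them has the form
\[
\C_{f}=\{M:\depth M_{\p}\geq f(\p)\text{ for all }\p\in\Spec R\}
\]
for an integer valued function $f$ with $0\leq f(\p)\leq\depth R_{\p}$. The answer involves an integer $\delta(\p,\q)$, read off from the generic formal fibre of $(R/\p)_{\q}$, which equals $\height(\q/\p)$ if $R$ is excellent or a quotient of a Cohen-Macaulay ring.

\begin{thm*}[Theorem \ref{main}]
Let $R$ be any commutative noetherian ring. Then $\C_{f}$ has the Govorov-Lazard property if and only if, for every prime $\p$,
\begin{enumerate}[label={\rm(A\arabic*)}]
\item $f(\q)\leq f(\p)+\delta(\p,\q)$ for all $\q\in V(\p)$, and
\item $f(\q)\leq f(\p)+\depth (R/\p)_{\q}$ for all $\q$ in a non-empty open subset of $V(\p)$.
\end{enumerate}
In general, the direct limit closure of the finitely generated modules in $\C_{f}$ is $\C_{\tilde{f}}$, where $\tilde{f}$ is the least function above $f$ satisfying these conditions.
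\end{thm*}

Over excellent rings and quotients of Cohen-Macaulay rings, the conditions just say that $f$ increases by at most one between adjacent primes. Examples \ref{ex1} and \ref{ex2} show that this simpler criterion is false in general, and that neither (A1) nor (A2) can be omitted. Both questions from \cite{dhl} are answered as a consequence.

\begin{thm*}[Theorem \ref{rf}]
Over every commutative noetherian ring, and for every $n\geq0$, the class $\mc{RF}_{n}$ has the Govorov-Lazard property.
\end{thm*}

The last section concerns local rings that are not Cohen-Macaulay. There the balanced big Cohen-Macaulay modules no longer include the ring, and a different argument is needed. Holm's theorem cannot hold over all such rings, in view of the recently announced counterexamples to the small Cohen-Macaulay conjecture (see \cite{anghel,openai}). We show that it fails even when small Cohen-Macaulay modules exist, and that the outcome depends on the characteristic.

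\begin{thm*}[Theorems \ref{charzero} and \ref{charp}]
Let $R$ be a complete normal local domain containing $\mathbb{Q}$. If every balanced big Cohen-Macaulay module lies in $\lcm{R}$, then $R$ satisfies Serre's condition $(S_{3})$. In dimension three this property therefore holds exactly when $R$ is Cohen-Macaulay. In each positive characteristic and each dimension $d\geq3$, it holds for some complete normal local domain of depth two.
\end{thm*}

\section{Preliminaries}

Throughout, $R$ is a commutative noetherian ring, possibly of infinite Krull dimension, and $\fmod{R}$ is the category of finitely generated modules. For a class $\C$ of modules we put $\C^{\fg}=\C\cap\fmod{R}$. A class is \emph{definable} if it is closed under products, direct limits and pure submodules. A subcategory $\mc{X}\subseteq\fmod{R}$ is \emph{preenveloping} if each $N\in\fmod{R}$ has a map to an object of $\mc{X}$ through which all its maps to objects of $\mc{X}$ factor.

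\begin{lem}[{\cite[\S2]{lenzing}, \cite[\S4]{cb}}]\label{lenzing}
Let $\mc{X}\subseteq\fmod{R}$ be closed under finite sums and summands.
\begin{enumerate}[label={\rm(\arabic*)}]
\item A module $B$ lies in $\rlim\mc{X}$ if and only if every map from a finitely generated module to $B$ factors through an object of $\mc{X}$.
\item The class $\rlim\mc{X}$ is closed under direct limits and pure submodules, and $(\rlim\mc{X})^{\fg}=\mc{X}$.
\item The class $\rlim\mc{X}$ is closed under products, and so definable, if and only if $\mc{X}$ is preenveloping.
\end{enumerate}
\end{lem}

Complexes are indexed cohomologically, and $\Df{R}$ is the full subcategory of the derived category $\mathsf{D}(R)$ of complexes whose total cohomology is finitely generated. The depth of a complex $X$ with bounded cohomology over a local ring $(R,\m,k)$ is
\[
\depth X=\inf\{i:\Ext_{R}^{i}(k,X)\neq0\}=\inf\{i:H_{\m}^{i}(X)\neq0\},
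\]
where $\inf\varnothing=\infty$. It is finite for non-zero $X\in\Df{R}$. The depth of $X_{\p}$ is always taken over $R_{\p}$, and for any $R$ and any prime $\p$ one has
\begin{equation}\label{grade}
\inf\{i:\Ext_{R}^{i}(R/\p,X)\neq0\}=\inf\{\depth X_{\q}:\q\supseteq\p\}.
\end{equation}
See \cite{fi} for these facts. If $0\to M'\to F\to M\to0$ is exact and $F$ is flat, the long exact sequence of Ext gives
\begin{equation}\label{syz}
\begin{cases}
\depth M'_{\p}=\depth M_{\p}+1&\text{if }\depth M_{\p}<\depth R_{\p},\\
\depth M'_{\p}\geq\depth R_{\p}&\text{otherwise.}
\end{cases}
\end{equation}

\begin{defn}
A \emph{depth function} is a function $f:\Spec R\to\mathbb{Z}$ with $0\leq f(\p)\leq\depth R_{\p}$ for all $\p$. We write $\C_{f}$ for the class of modules $M$ with $\depth M_{\p}\geq f(\p)$ for all $\p$.
\end{defn}

These classes occur in the classification of Tor-pairs in \cite{hhl}. Each contains $R$ and is closed under extensions, summands and direct limits. The function can be recovered from the class, as follows.

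\begin{lem}\label{test}
Let $f$ be a depth function, let $L\neq0$ be an $R_{\p}$-module of finite length, and let $B$ be the $f(\p)$-th syzygy in its minimal free resolution over $R_{\p}$. Then $B\in\C_{f}$ and $\depth B_{\p}=f(\p)$. Hence, for a depth function $g$, one has $\C_{f}\subseteq\C_{g}$ if and only if $f\geq g$.
\end{lem}

\begin{proof}
The depth at $\p$ is given by \eqref{syz}. If $\q\subsetneq\p$, then $B_{\q}$ is free. If $\q\not\subseteq\p$, then an element of $\q$ acts invertibly on $B$, so $\depth B_{\q}=\infty$.
\end{proof}

A module $C$ is \emph{$n$-cotilting} if it has injective dimension at most $n$, if $\Ext_{R}^{>0}(C^{\kappa},C)=0$ for all cardinals $\kappa$, and if an injective cogenerator has a finite resolution by summands of products of copies of $C$. The class $\C=\{M:\Ext_{R}^{>0}(M,C)=0\}$ is then an \emph{$n$-cotilting class}, and $\C_{(i)}$ denotes the class of modules whose $i$-th syzygies lie in $\C$. In our notation the classification of these classes reads as follows.

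\begin{thm}[{\cite[Theorem 4.2]{apst}}]\label{apst}
The $n$-cotilting classes are exactly the classes $\C_{f}$, where $f$ is an order-preserving depth function with $f\leq n$.
\end{thm}

The characteristic sequence of $\C_{f}$, in the terminology of \cite{bird}, is $(X_{0},\dots,X_{n-1})$ with $X_{i}=\{\p:f(\p)\leq i\}$. By \eqref{syz} we have $(\C_{f})_{(i)}=\C_{\max(f-i,0)}$.

We next need the versions for complexes of some classical facts about depth, and we include their proofs. For $x\in R$ let $K(x;X)$ be the cone of $x:X\to X$ shifted by $[-1]$, so that there is a triangle $K(x;X)\to X\xrightarrow{x}X\to$. Iterating gives the Koszul complex $K(\bm{x};X)$ of a sequence $\bm{x}$. Its cohomology is annihilated by $\bm{x}$.

\begin{lem}\label{koszul}
Let $(S,\mathfrak{n},k)$ be a noetherian local ring, $\bm{x}$ a sequence in $\mathfrak{n}$ and $X$ a complex with bounded cohomology. Then $\depth K(\bm{x};X)=\depth X$. If the cohomology modules of $K(\bm{x};X)$ are free over $S/(\bm{x})$, and the first non-zero one is in degree $t$, then $\depth X=t+\depth S/(\bm{x})$.
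\end{lem}

\begin{proof}
For $x\in\mathfrak{n}$ there are exact sequences
\[
0\to\Ext_{S}^{i-1}(k,X)\to\Ext_{S}^{i}(k,K(x;X))\to\Ext_{S}^{i}(k,X)\to0,
\]
which give the first claim. For the second, put $K=K(\bm{x};X)$ and $e=\depth S/(\bm{x})$. In the triangle $H^{t}(K)[-t]\to K\to\tau^{>t}K\to$ the first term has depth $t+e$ and the third has larger depth. Thus $\depth K=t+e$.
\end{proof}

For modules, the first part of the next lemma is \cite[6.10.6]{ega}.

\begin{lem}\label{generic}
Let $X\in\Df{R}$ and $\p\in\Spec R$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item There is an $s\notin\p$ such that $\depth X_{\q}=\depth X_{\p}+\depth(R/\p)_{\q}$ for all $\q\in V(\p)\setminus V(s)$.
\item If $R_{\p}\to S$ is a flat local map of noetherian local rings, then $\depth_{S}(X\otimes_{R}S)=\depth X_{\p}+\depth S/\p S$.
\end{enumerate}
\end{lem}

\begin{proof}
Both claims are clear if $X_{\p}=0$, so assume otherwise, and let $\bm{x}$ generate $\p$. The cohomology of $K(\bm{x};X)$ is finitely generated over the domain $R/\p$, so all its components become free after inverting some $s\notin\p$. Let $t$ be the first degree in which the rank is non-zero. Lemma \ref{koszul} over $R_{\p}$ gives $t=\depth X_{\p}$. The same lemma over $R_{\q}$ and over $S$ gives (1) and (2).
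\end{proof}

\begin{defn}
For primes $\p\subseteq\q$, let $A$ be the completion of the local domain $(R/\p)_{\q}$, and set
\[
\delta(\p,\q)=\min\{\depth A_{P}+\dim A/P: P\in\Spec A\text{ contracts to zero in }R/\p\}.
\]
\end{defn}

Clearly $0\leq\delta(\p,\q)\leq\height(\q/\p)$. With this invariant, Grothendieck's finiteness theorem \cite[Expos\'e VIII]{sga} can be stated over any local ring.

\begin{lem}\label{finite}
Let $(R,\m)$ be local, $X\in\Df{R}$ and $n\in\mathbb{Z}$. Then $H_{\m}^{i}(X)$ has finite length for all $i<n$ if and only if $\depth X_{\p}+\delta(\p,\m)\geq n$ for all primes $\p\neq\m$.
\end{lem}

\begin{proof}
Let $D$ be a normalised dualising complex of $\widehat{R}$, put $\widehat{X}=X\otimes_{R}\widehat{R}$, and let $E_{i}=\Ext_{\widehat{R}}^{-i}(\widehat{X},D)$. By local duality $H_{\m}^{i}(X)$ is the Matlis dual of the finitely generated module $E_{i}$. It therefore has finite length exactly when $(E_{i})_{P}=0$ for every non-maximal prime $P$ of $\widehat{R}$.

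Let $P$ lie over $\p$. The complex $D_{P}[-\dim\widehat{R}/P]$ is a normalised dualising complex of $\widehat{R}_{P}$. By local duality over that ring and Lemma \ref{generic}(2),
\[
\inf\{i:(E_{i})_{P}\neq0\}=\depth\widehat{X}_{P}+\dim\widehat{R}/P=\depth X_{\p}+\depth(\widehat{R}/\p\widehat{R})_{P}+\dim\widehat{R}/P.
\]
The minimum of the right hand side over the primes $P$ lying over $\p$ is $\depth X_{\p}+\delta(\p,\m)$. Since $P$ is non-maximal exactly when $\p\neq\m$, the lemma follows.
\end{proof}

The ring $R$ is \emph{CM-excellent} if it is universally catenary, its local rings have Cohen-Macaulay formal fibres, and every finitely generated $R$-algebra has open Cohen-Macaulay locus. Excellent rings and quotients of Cohen-Macaulay rings are CM-excellent; see \cite[\S2]{tak23}.

Finally, $\cm{R}$ denotes the category of finitely generated modules $M$ with $\depth M_{\p}\geq\height\p$ for all $\p$. If $R$ is local, and is either Cohen-Macaulay or a domain, these are the finitely generated modules of depth at least $\dim R$. For local $R$, let $\mc{W}(R)$ be the class of modules on which every system of parameters is a weak regular sequence. It contains $\cm{R}$ and is closed under extensions, products and direct limits. The \emph{balanced big Cohen-Macaulay modules} are the $M\in\mc{W}(R)$ with $M\neq\m M$. A prime of height $h$ contains $h$ elements that form part of a system of parameters, so $\depth M_{\p}\geq\height\p$ for all $M\in\mc{W}(R)$.

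\section{Cotilting with finitely generated modules}

\begin{defn}
A function $f:\Spec R\to\mathbb{Z}\cup\{\infty\}$ is \emph{admissible} if the following hold for every prime $\p$.
\begin{enumerate}[label={(A\arabic*)}]
\item $f(\q)\leq f(\p)+\delta(\p,\q)$ for all $\q\in V(\p)$.
\item There is an $s\notin\p$ such that $f(\q)\leq f(\p)+\depth(R/\p)_{\q}$ for all $\q\in V(\p)\setminus V(s)$.
\end{enumerate}
\end{defn}

\begin{ex}\label{basic}
For every $X\in\Df{R}$ the function $\p\mapsto\depth X_{\p}$ is admissible. Condition (A2) is Lemma \ref{generic}(1). Condition (A1) is trivial if $\p=\q$ or $X_{\q}=0$, and otherwise follows from Lemma \ref{finite} over $R_{\q}$ with $n=\depth X_{\q}$.
\end{ex}

We can now state the main result.

\begin{thm}\label{main}
Let $R$ be a commutative noetherian ring and $f$ a depth function.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $f$ is admissible, then $\C_{f}=\rlim\C_{f}^{\fg}$.
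\item There is a least admissible depth function $\tilde{f}\geq f$, and $\rlim\C_{f}^{\fg}=\C_{\tilde{f}}$. In particular, the converse of {\rm(1)} holds.
\item The category $\C_{f}^{\fg}$ is preenveloping if and only if $\tilde{f}$ is order-preserving. The class $\rlim\C_{f}^{\fg}$ is $n$-cotilting if and only if, in addition, $\tilde{f}\leq n$.
\item Suppose $R$ is CM-excellent. Then $f$ is admissible if and only if $f(\q)\leq f(\p)+1$ whenever $\p\subset\q$ and $\height(\q/\p)=1$. Moreover
\[
\tilde{f}(\p)=\max\{f(\q)-\height(\q/\p):\q\supseteq\p\}.
\]
\end{enumerate}
\end{thm}

The four parts are proved separately. For the first, we factor a map into a module of $\C_{f}$ through a complex satisfying the required depth bounds, and then replace the complex by a module. The complex is built by combining noetherian induction with the finiteness theorem, an idea that goes back to Deligne's construction of perverse coherent sheaves; see \cite{ab}, and also \cite{ajs}. Those constructions use a dualising complex and a monotone function, and we have neither. Instead we remove local cohomology one socle element at a time, making choices that depend on the given map.

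Given $f$, call a morphism $Y\to Y'$ in $\Df{R}$ \emph{elementary} if it lies in a triangle
\[
(R/\q)[-i]\to Y\to Y'\to
\]
for some prime $\q$ and some $i<f(\q)$.

\begin{prop}\label{key}
Let $f:\Spec R\to\mathbb{Z}$ be admissible, and let $B$ be a module with $\depth B_{\p}\geq f(\p)$ for all $\p$. Then every morphism $X\to B$ in $\mathsf{D}(R)$ with $X\in\Df{R}$ factors as $X\to Y\to B$, where $X\to Y$ is a finite composite of elementary morphisms and $\depth Y_{\p}\geq f(\p)$ for all $\p$.
\end{prop}

\begin{proof}
For $Y\in\Df{R}$ put $\Sigma(Y)=\{\p:\depth Y_{\p}<f(\p)\}$, and let $Z(Y)$ be its closure in $\Spec R$.

We first claim that every minimal element $\q$ of $Z(Y)$ lies in $\Sigma(Y)$. Suppose instead that $\depth Y_{\q}\geq f(\q)$. By Lemma \ref{generic}(1) and (A2) there is an $s\notin\q$ such that
\[
\depth Y_{\mathfrak{r}}=\depth Y_{\q}+\depth(R/\q)_{\mathfrak{r}}\geq f(\q)+\depth(R/\q)_{\mathfrak{r}}\geq f(\mathfrak{r})
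\]
for all $\mathfrak{r}\in V(\q)\setminus V(s)$. Thus $\Sigma(Y)$ lies in the union of $V(s)$ and the irreducible components of $Z(Y)$ other than $V(\q)$. This union is closed and does not contain $\q$, which contradicts $\q\in Z(Y)$. The claim is proved.

Consider the factorisations $X\to Y\xrightarrow{v}B$ of the given morphism in which $X\to Y$ is a finite, possibly empty, composite of elementary morphisms. As $\Spec R$ is noetherian, we can choose one with $Z(Y)$ minimal. We must show that $Z(Y)$ is empty. Suppose not, and let $\q$ be a minimal element of it. No prime $\p\subsetneq\q$ lies in $\Sigma(Y)$, so (A1) gives
\[
\depth Y_{\p}+\delta(\p,\q)\geq f(\p)+\delta(\p,\q)\geq f(\q)
\]
for all such $\p$. By Lemma \ref{finite}, the number
\[
\ell(Y)=\sum_{j<f(\q)}\operatorname{length}_{R_{\q}}H_{\q}^{j}(Y_{\q})
\]
is finite. It is positive by the claim.

Let $i=\depth Y_{\q}<f(\q)$. Since $\mathbf{R}\Gamma_{\q}(Y_{\q})$ has no cohomology below degree $i$, there are natural isomorphisms
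\[
\Hom_{\mathsf{D}(R)}((R/\q)[-i],Y)_{\q}\simeq\Ext_{R_{\q}}^{i}(k(\q),Y_{\q})\simeq\Hom_{R_{\q}}(k(\q),H_{\q}^{i}(Y_{\q})),
\]
and these modules are non-zero. So there is a morphism $w:(R/\q)[-i]\to Y$ that induces an injection $k(\q)\to H_{\q}^{i}(Y_{\q})$. The composite $vw$ is an element of $\Ext_{R}^{i}(R/\q,B)$, and this module vanishes at $\q$ because $i<f(\q)\leq\depth B_{\q}$. After multiplying $w$ by an element outside $\q$, which preserves the injectivity, we may assume that $vw=0$.

Let $Y'$ be the cone of $w$. Then $Y\to Y'$ is elementary, $v$ factors through it, and it is an isomorphism at every prime outside $V(\q)$. The long exact sequence of local cohomology gives
\[
H_{\q}^{i}(Y'_{\q})\simeq H_{\q}^{i}(Y_{\q})/k(\q)\qquad\text{and}\qquad H_{\q}^{j}(Y'_{\q})\simeq H_{\q}^{j}(Y_{\q})\text{ for }j\neq i,
\]
so $\ell(Y')=\ell(Y)-1$. Repeating this step with the same prime $\q$, we reach a factorisation $X\to Y''\to B$ with $\ell(Y'')=0$, that is, with $\q\notin\Sigma(Y'')$. Now $\Sigma(Y'')\subseteq\Sigma(Y)\cup V(\q)\subseteq Z(Y)$, so minimality forces $Z(Y'')=Z(Y)$. Hence $\q$ is a minimal element of $Z(Y'')$ outside $\Sigma(Y'')$, contradicting the claim.
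\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The class $\C_{f}$ is closed under direct limits. By Lemma \ref{lenzing} it is therefore enough to factor any map $N\to B$, with $N\in\fmod{R}$ and $B\in\C_{f}$, through a module in $\C_{f}^{\fg}$. Take a factorisation $N\to Y\xrightarrow{v}B$ as in Proposition \ref{key}. If $H^{t}(Y)$ is the first non-zero cohomology module of $Y$ and $\p$ is one of its associated primes, then $t=\depth Y_{\p}\geq f(\p)\geq0$. So $Y$ has no cohomology in negative degrees.

Represent $Y$ by a bounded above complex $P$ of finitely generated projective modules, and let $P^{>0}$ be the subcomplex formed by the terms of positive degree. The quotient $P/P^{>0}$ is a resolution of the finitely generated module $M=\operatorname{coker}(P^{-1}\to P^{0})$, so there is a triangle
\[
P^{>0}\to Y\to M\to P^{>0}[1].
\]
The last term is a bounded complex of projective modules in non-negative degrees, so its depth at any prime $\p$ is at least $\depth R_{\p}\geq f(\p)$. Since also $\depth Y_{\p}\geq f(\p)$, we get $M\in\C_{f}^{\fg}$. Finally $\Hom_{\mathsf{D}(R)}(P^{>0},B)=0$, because there is no non-zero chain map $P^{>0}\to B$. Thus $v$ factors through $M$. Morphisms between modules in $\mathsf{D}(R)$ are module maps, so $N\to M\to B$ is the required factorisation.
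\end{proof}

The second part follows from the first and Example \ref{basic}.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Define
\[
\tilde{f}(\p)=\min\{\depth M_{\p}:M\in\C_{f}^{\fg}\}.
\]
Since $R\in\C_{f}^{\fg}$, this is a depth function. By construction $\tilde{f}\geq f$ and $\C_{\tilde{f}}^{\fg}=\C_{f}^{\fg}$. Fix $\p$ and choose a module $M$ attaining the minimum. Then $\tilde{f}(\q)\leq\depth M_{\q}$ for all $\q$, with equality at $\p$, so Example \ref{basic} shows that $\tilde{f}$ satisfies (A1) and (A2) at $\p$. Hence $\tilde{f}$ is admissible, and (1) gives $\C_{\tilde{f}}=\rlim\C_{f}^{\fg}$.

If $g\geq f$ is any admissible depth function, then $\C_{g}=\rlim\C_{g}^{\fg}\subseteq\rlim\C_{f}^{\fg}=\C_{\tilde{f}}$, so $g\geq\tilde{f}$ by Lemma \ref{test}. The same lemma shows that $\C_{f}=\rlim\C_{f}^{\fg}$ forces $f=\tilde{f}$.
\end{proof}

Before continuing, we record which categories of finitely generated modules can take the place of $\cm{R}$ in the main theorem of \cite{bird}.

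\begin{cor}
The assignment $f\mapsto\C_{f}^{\fg}$ is a bijection from the admissible order-preserving depth functions with $f\leq n$ to the subcategories $\mc{X}\subseteq\fmod{R}$, closed under finite sums and summands, for which $\rlim\mc{X}$ is $n$-cotilting.
\end{cor}

\begin{proof}
The map is well defined and injective by Theorem \ref{main}(1), Theorem \ref{apst} and Lemma \ref{test}. If $\rlim\mc{X}$ is $n$-cotilting, write it as $\C_{f}$ using Theorem \ref{apst}. Then $\mc{X}=\C_{f}^{\fg}$ by Lemma \ref{lenzing}, and $f$ is admissible by Theorem \ref{main}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Put $g=\tilde{f}$. The statement on cotilting follows from (2), Theorem \ref{apst} and Lemma \ref{test}. By Lemma \ref{lenzing}, it remains to show that $\C_{g}$ is closed under products exactly when $g$ is order-preserving. If $g$ is order-preserving, then \eqref{grade} gives
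\[
\C_{g}=\{M:\Ext_{R}^{i}(R/\p,M)=0\text{ for all }\p\text{ and all }i<g(\p)\},
\]
which is closed under products.

Otherwise there are primes $\p\subset\q$ with $r=g(\q)<g(\p)$. For $j\geq1$ let $B_{j}$ be the $r$-th syzygy over $R_{\q}$ of $L_{j}=(R/(\p+\q^{j}))_{\q}$. It lies in $\C_{g}$ by Lemma \ref{test}. Products of flat modules are flat, so $\prod_{j}B_{j}$ is the $r$-th syzygy in a flat resolution of $L=\prod_{j}L_{j}$. Krull's intersection theorem embeds $R/\p$ in $L$, whence $\depth L_{\p}=0$. As $r<g(\p)\leq\depth R_{\p}$, it follows from \eqref{syz} that $\prod_{j}B_{j}$ has depth $r$ at $\p$. It is therefore not in $\C_{g}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
Let $A$ be the completion of $(R/\p)_{\q}$. It is catenary, and it is equidimensional by Ratliff's theorem \cite[Theorem 31.7]{mat}. If $P$ contracts to zero, then $A_{P}$ is a local ring of a formal fibre, so is Cohen-Macaulay. Hence $\delta(\p,\q)=\dim A=\height(\q/\p)$. By considering saturated chains of primes, (A1) is then equivalent to the stated inequality. It also implies (A2), since $\depth(R/\p)_{\q}=\height(\q/\p)$ on the Cohen-Macaulay locus of $R/\p$, which is open and non-empty.

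Put $h(\p)=\sup\{f(\q)-\height(\q/\p):\q\supseteq\p\}$. Condition (A1) for $\tilde{f}$ gives $f\leq h\leq\tilde{f}$, so $h$ is a depth function. As $R$ is catenary, $h(\p)\geq h(\p')-\height(\p'/\p)$ whenever $\p\subseteq\p'$. Thus $h$ is admissible, and $h=\tilde{f}$.
\end{proof}

The categories $\C_{f}^{\fg}$ have been studied in their own right as dominant resolving subcategories \cite{dt,tak21}. Over a Cohen-Macaulay ring, the inequality in (4) says that $\p\mapsto\height\p-f(\p)$ is a grade consistent function in the sense of \cite{dt}. For order-preserving $f$ it is the weak Cousin condition of \cite{ajs}, and Proposition \ref{key} has a consequence in that setting too.

\begin{rem}
Let $f:\Spec R\to\mathbb{Z}$ be order-preserving, and let $\mc{U}$ consist of the $T\in\Df{R}$ with $H^{i}(T)_{\p}=0$ whenever $i\geq f(\p)$. Then $\mc{U}$ is the aisle of a t-structure on $\Df{R}$ if and only if $f$ is admissible. For CM-excellent rings of finite dimension this is due to Takahashi \cite{tak23}.

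Indeed, $\mc{U}$ is the extension closure of the complexes $(R/\q)[-i]$ with $i<f(\q)$. By \eqref{grade}, its right orthogonal consists of the $Y$ with $\depth Y_{\p}\geq f(\p)$ for all $\p$. If $f$ is admissible, Proposition \ref{key} with $B=0$ provides the truncation triangles. Conversely, let $T\to(R/\p)[-f(\p)]\to Y\to$ be a truncation triangle. The second map is non-zero at $\p$, since $H^{f(\p)}(T)_{\p}=0$. Hence $\depth Y_{\p}=f(\p)$, and Example \ref{basic} applied to $Y$ gives (A1) and (A2) at $\p$.
\end{rem}

\section{Restricted flat dimension and Cohen-Macaulay modules}

The \emph{restricted flat dimension} $\Rfd M$ of a module $M$ is the supremum of the $i$ such that $\Tor_{i}^{R}(F,M)\neq0$ for some module $F$ of finite flat dimension. By \cite[Theorem 2.4]{cff},
\begin{equation}\label{chouinard}
\Rfd M=\sup\{\depth R_{\p}-\depth M_{\p}:\p\in\Spec R\}.
\end{equation}
Let $\mc{RF}_{n}$ be the class of modules with $\Rfd M\leq n$. The second part of the next theorem answers the two questions from \cite{dhl} mentioned in the introduction.

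\begin{thm}\label{rf}
Let $R$ be a commutative noetherian ring and $n\geq0$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If a cotilting class $\C$ has the Govorov-Lazard property, then so does $\C_{(n)}$.
\item The class $\mc{RF}_{n}$ has the Govorov-Lazard property.
\end{enumerate}
\end{thm}

\begin{proof}
If $f$ is admissible then so is $\max(f-n,0)$, because $\delta(\p,\q)$ and $\depth(R/\p)_{\q}$ are non-negative. Part (1) now follows from Theorem \ref{main}. For (2), take $f(\p)=\depth R_{\p}$, which is admissible by Example \ref{basic}. By \eqref{chouinard} we have $\mc{RF}_{n}=\C_{\max(f-n,0)}$, so Theorem \ref{main}(1) applies.
\end{proof}

Over Cohen-Macaulay rings we obtain the following form of the theorems of Holm and Bird. When $\dim R$ is finite, the Govorov-Lazard statements in it are already in \cite{dhl}.

\begin{cor}\label{cmcor}
Let $R$ be any Cohen-Macaulay ring.
\begin{enumerate}[label={\rm(\arabic*)}]
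\item The class $\lcm{R}$ equals $\C_{\height}$ and is definable, and $\cm{R}$ is preenveloping.
\item The class $\lcm{R}$ is cotilting if and only if $d=\dim R$ is finite. It is then $d$-cotilting and is contained in every cotilting class, and each $[\lcm{R}]_{(i)}$ has the Govorov-Lazard property.
\item If $R$ is local, then $\lcm{R}=\mc{W}(R)$, and each cotilting module inducing this class is balanced big Cohen-Macaulay.
\end{enumerate}
\end{cor}

\begin{proof}
The function $\height\p=\depth R_{\p}$ is admissible and order-preserving, and is the largest depth function. So (1) and (2) follow from Theorems \ref{apst}, \ref{main} and \ref{rf}. In the local case we have $\lcm{R}\subseteq\mc{W}(R)\subseteq\C_{\height}$, so all three classes agree. A cotilting module $C$ inducing this class belongs to it. If $C=\m C$, then $K(\bm{x};C)$ is acyclic for a system of parameters $\bm{x}$, so $\depth C=\infty$ by Lemma \ref{koszul}. An injective cogenerator has a finite resolution by summands of products of copies of $C$, so it too would have infinite depth. This is impossible, as it contains the residue field.
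\end{proof}

We now show that the criterion in Theorem \ref{main}(4) does not extend to all rings. In each of the next two examples $\C_{f}$ is a $2$-cotilting class and $f$ increases by at most one between adjacent primes, yet the Govorov-Lazard property fails.

\begin{ex}\label{ex1}
Ferrand and Raynaud \cite{fr} constructed a two-dimensional local domain $A$ whose completion has an embedded prime $P$. Necessarily $P\cap A=0$ and $\dim\widehat{A}/P=1$. Let $R=A[[t]]$, a local domain of depth at least two, and put $f(\q)=\max(2-\dim R/\q,0)$. This is an order-preserving depth function. It satisfies (A2), because $f\leq1$ away from $\m$ and $\depth(R/\p)_{\q}\geq1$ for $\p\subsetneq\q$. However, for $\p=(t)$ we have $f(\p)=0$, $\delta(\p,\m)\leq1$ and $f(\m)=2$, so (A1) fails.
\end{ex}

\begin{ex}\label{ex2}
Hochster's construction \cite{hochster} gives a noetherian domain $A$ with infinitely many maximal ideals $\mathfrak{n}$ and the following two properties. Each non-zero element lies in only finitely many $\mathfrak{n}$, and each $A_{\mathfrak{n}}$ is the local ring at the origin of $L[u^{2},u^{3},v,uv]$ for some field $L$. In particular $A_{\mathfrak{n}}$ has dimension two and depth one.

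Let $R=A[t]$ and $f(\q)=\max(\height\q-1,0)$, an order-preserving depth function. The local rings of $R$ are excellent domains, so $f$ is admissible over each of them by Theorem \ref{main}(4). In particular (A1) holds. For $\p=(t)$ and $\q=(\mathfrak{n},t)$ we have $f(\q)=2$ and $f(\p)+\depth(R/\p)_{\q}=1$. These primes $\q$ are dense in $V(\p)$, so (A2) fails. Thus the Govorov-Lazard property of a cotilting class cannot be checked over the local rings of $R$.
\end{ex}

Even over a regular ring, passing from $\C$ to $\rlim\C^{\fg}$ need not preserve cotilting classes.

\begin{ex}
Let $R=k[[x,y,z,w]]$ for a field $k$, and let $f$ be $2$ on $V(x,y)$ and $0$ elsewhere. Then $\C_{f}$ is $2$-cotilting. By Theorem \ref{main}(4), $\tilde{f}$ takes the value $1$ at $(xw-yz)$ and the value $0$ at the larger prime $(z,w)$. Hence $\rlim\C_{f}^{\fg}$ is not closed under products.
\end{ex}

\section{Some phenomena over non-Cohen-Macaulay rings}

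If a local ring $R$ is not Cohen-Macaulay, then $R\notin\lcm{R}$, so this class is not cotilting. One can still ask whether it is definable, and whether it contains the balanced big Cohen-Macaulay modules.

\begin{thm}\label{charzero}
Let $R$ be a complete normal local domain containing $\mathbb{Q}$. Each of the following conditions implies the next.
\begin{enumerate}[label={\rm(\arabic*)}]
\item $R$ is Cohen-Macaulay.
\item Every balanced big Cohen-Macaulay module lies in $\lcm{R}$.
\item The class $\lcm{R}$ is non-zero and definable.
\item $R$ satisfies $(S_{3})$, that is, $\depth R_{\p}\geq\min(3,\height\p)$ for all $\p$.
\end{enumerate}
In particular, all four are equivalent when $\dim R=3$.
\end{thm}

The last implication combines two familiar devices, Wakamatsu's lemma and the splitting of an endomorphism ring by the trace.

\begin{proof}
That (1) implies (2) is part of Corollary \ref{cmcor}. Assume (2). As $R$ contains a field, it has a balanced big Cohen-Macaulay module $B$ by Hochster's theorem \cite[\S\S8.4, 8.5]{bh}. For any $W\in\mc{W}(R)$, the module $W\oplus B$ is balanced big Cohen-Macaulay, so its summand $W$ lies in $\lcm{R}$. Thus $\lcm{R}=\mc{W}(R)$, which is non-zero and closed under products. This gives (3).

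Assume (3). By Lemma \ref{lenzing} there is a $\cm{R}$-preenvelope $\phi:R\to X$, and $X\neq0$ because $\cm{R}\neq0$. Since $\fmod{R}$ is a Krull-Schmidt category, we may discard a summand of $X$ and assume that $\phi$ is left minimal: every $\alpha\in\End_{R}(X)$ with $\alpha\phi=\phi$ is invertible \cite[\S1]{ks}. Consider an extension $0\to X\to E\xrightarrow{\pi}X\to0$. The map $\phi$ lifts to $E$. Since $E\in\cm{R}$, the lift has the form $\beta\phi$ for some $\beta:X\to E$. Then $\pi\beta\phi=\phi$, so $\pi\beta$ is invertible and the extension splits. Therefore $\Ext_{R}^{1}(X,X)=0$.

Applying $\Hom_{R}(-,X)$ to a free resolution of $X$ now gives an exact sequence
\[
0\to\End_{R}(X)\to X^{b_{0}}\to X^{b_{1}}\to X^{b_{2}}.
\]
By the depth lemma, $\depth\End_{R}(X)_{\p}\geq\min(3,\height\p)$ for all $\p$. The module $X$ is torsion-free of some rank $r>0$. Its endomorphisms are integral over the normal domain $R$, so their traces, computed over the fraction field, lie in $R$. Hence $\frac{1}{r}\operatorname{tr}$ splits the inclusion $R\to\End_{R}(X)$, and (4) follows.
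\end{proof}

\begin{ex}
Let $\mc{L}$ be an ample line bundle on a complex abelian surface, and let $R$ be the completion of $\bigoplus_{n}H^{0}(\mc{L}^{n})$ at its irrelevant ideal. This is a three-dimensional normal domain, and it is not Cohen-Macaulay because $H^{1}(\mc{O})\neq0$. Every non-trivial $\mc{P}\in\operatorname{Pic}^{0}$ has $H^{1}(\mc{P}\otimes\mc{L}^{n})=0$ for all $n\in\mathbb{Z}$, and so gives a maximal Cohen-Macaulay module of rank one. Nevertheless, by Theorem \ref{charzero}, some balanced big Cohen-Macaulay $R$-module is not a direct limit of maximal Cohen-Macaulay modules.
\end{ex}

We do not know whether (2) implies (1) in Theorem \ref{charzero} when $\dim R\geq4$. The assumption on the characteristic, however, cannot be removed in any dimension $d\geq3$.

\begin{thm}\label{charp}
Let $p$ be a prime and $d\geq3$. There is a complete normal local domain $R$ of characteristic $p$, dimension $d$ and depth two, together with a module $S\in\cm{R}$, such that every module in $\mc{W}(R)$ is a direct limit of finite direct sums of copies of $S$. In particular $\mc{W}(R)=\lcm{R}$.
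\end{thm}

\begin{proof}
Let $S$ be the completed local ring of $\mathbb{F}_{p}[x_{1},\dots,x_{d},y_{1},\dots,y_{d}]$ at the prime $(\bm{x})$. It is regular of dimension $d$, with residue field $L=\mathbb{F}_{p}(\bm{y})$. The rules $\sigma(x_{i})=x_{i}$ and $\sigma(y_{i})=y_{i}+x_{i}$ define an automorphism of $S$ of order $p$ that acts trivially on $L$. Put $G=\langle\sigma\rangle$ and $R=S^{G}$.

The elements $z_{i}=y_{i}^{p}-x_{i}^{p-1}y_{i}$ are invariant and have residues $y_{i}^{p}$. So $R$ contains the ring $\mathbb{F}_{p}(\bm{z})[[\bm{x}]]$, over which $S$ is finite. It follows that $R$ is a complete noetherian normal local domain of dimension $d$, that $\bm{x}$ is a system of parameters, and that $S\in\cm{R}$. Let $\Lambda=S*G$ be the skew group ring, an $R$-algebra, and let $\Delta=\sigma-1$. Then $\Delta^{p}=0$ and $\Delta^{p-1}=\sum_{g\in G}g$. We will realise each $B\in\mc{W}(R)$ as the invariants of a flat $\Lambda$-module.

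\emph{Step 1: the $\Lambda$-module.} Let $U$ be the punctured spectrum of $R$, which is covered by the sets $\Spec R_{x_{i}}$. Since $\sigma(y_{i}/x_{i})=y_{i}/x_{i}+1$, the element $a_{i}=-(y_{i}/x_{i})^{p-1}$ of $S_{x_{i}}$ satisfies $\Delta^{p-1}a_{i}=1$. For $1\leq j\leq p$, the map $\Delta^{j-1}$ embeds the subquotient $\ker\Delta^{j}/\ker\Delta^{j-1}$ of $S_{x_{i}}$ in $R_{x_{i}}$, and sends $\Delta^{p-j}a_{i}$ to $1$. Hence $a_{i},\Delta a_{i},\dots,\Delta^{p-1}a_{i}$ is a basis of $S_{x_{i}}$ over $R_{x_{i}}$.

Let $B$ be an $R$-module of depth at least three, so that $H^{0}(U,\widetilde{B})=B$ and $H^{1}(U,\widetilde{B})=0$. Let $\mc{F}$ be the sheaf on $U$ associated to $S\otimes_{R}B$, and let $\mc{F}_{j}$ be the kernel of $\Delta^{j}$ on $\mc{F}$. The above bases show that $\mc{F}_{1}=\widetilde{B}|_{U}$ and that
\[
0\to\mc{F}_{j}\to\mc{F}_{j+l}\xrightarrow{\Delta^{j}}\mc{F}_{l}\to0
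\]
is exact for $j+l\leq p$. By induction $H^{1}(U,\mc{F}_{j})=0$ for all $j$. The modules $F_{j}=H^{0}(U,\mc{F}_{j})$ therefore form exact sequences
\begin{equation}\label{filtration}
0\to F_{j}\to F_{j+l}\xrightarrow{\Delta^{j}}F_{l}\to0.
\end{equation}
Here $F=F_{p}$ is a left $\Lambda$-module, and $F^{G}=F_{1}=B$.

If $R$ had depth at least three, we could take $B=R$, so that $F=S$, and conclude that $\Delta^{p-1}S=R$. This is false, since $\Delta S\subseteq(\bm{x})S$. Thus the normal domain $R$ has depth two.

\emph{Step 2: the closed point and its complement.} From now on let $B\in\mc{W}(R)$. By \eqref{filtration} every $F_{j}$ lies in $\mc{W}(R)$, so these sequences remain exact modulo $\bm{x}$. It follows that $\ker\Delta=\operatorname{im}\Delta^{p-1}$ on $F/\bm{x}F$. This is a module over $\Lambda/\bm{x}\Lambda=L[\Delta]/(\Delta^{p})$, so it is a direct sum of cyclic modules, and the equality forces it to be free.

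A prime $Q$ of $S$ contracts to a prime of $R$ of height at least $\height Q$, so it contains a weak $F$-regular sequence of length $\height Q$. By Corollary \ref{cmcor} over the regular ring $S$, the module $F$ is flat over $S$. Hence $\Lambda\otimes_{S}F$ is flat over $\Lambda$. After inverting $x_{i}$, the multiplication map $\Lambda\otimes_{S}F\to F$ has the $\Lambda$-linear section $m\mapsto\sum_{g\in G}g\otimes a_{i}g^{-1}m$. So each $F_{x_{i}}$ is flat over $\Lambda$.

\emph{Step 3: flatness.} Let $N$ be a right $\Lambda$-module, and put $T=N\otimes_{\Lambda}^{\mathbf{L}}F$ and $Y=\tau^{<0}T$, viewed as complexes of $R$-modules. By Step 2, the complex $K(\bm{x};F)\simeq(F/\bm{x}F)[-d]$ is isomorphic in $\mathsf{D}(\Lambda)$ to a direct sum of copies of $K(\bm{x};\Lambda)$. Thus $K(\bm{x};T)$ is a direct sum of copies of $K(\bm{x};N)$, and has no cohomology in negative degrees. The triangle $Y\to T\to H^{0}(T)\to$ shows that the same is true of $K(\bm{x};Y)$.

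On the other hand, Step 2 shows that each element of the cohomology of $Y$ is annihilated by a power of $(\bm{x})$. If $H^{j}(Y)\neq0$, then $H^{j}K(x_{1};Y)$ maps onto the kernel of $x_{1}$ on $H^{j}(Y)$, which is non-zero. Iterating gives $H^{j}K(\bm{x};Y)\neq0$ with $j<0$, a contradiction. So $Y=0$ for every $N$, and $F$ is flat over $\Lambda$.

By the Govorov-Lazard theorem, $F$ is a direct limit of finitely generated free $\Lambda$-modules. Taking $G$-invariants commutes with direct limits, and the invariants of the left module $\Lambda=\bigoplus_{j<p}\Delta^{j}\cdot S$ form the summand $\Delta^{p-1}\cdot S$, which is isomorphic to $S$ over $R$. Hence $B=F^{G}$ is a direct limit of finite direct sums of copies of $S$.
\end{proof}

\end{document}
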